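# A short proof of pulse stabilization at a turning point, with corrected constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcea and Garnier found that a pulse reflected at a turning point of a weakly random waveguide has a deterministic limiting shape, up to a Gaussian phase. We give a short, self-contained proof that uses no diffusion-approximation theorem and yields convergence uniformly on the whole time axis. The proof also shows that two constants in their statement are incorrect. At their bandwidth $\varepsilon^{1/2}$, the damping factor is $e^{-v^2/4}$ and the phase variance is $v^2/2$. The printed values $e^{-v^2/6}$ and $2v^2/3$ hold at bandwidth $\varepsilon^{2/3}$. One argument covers both cases.

## 1. Previous results and what is new

Kim [3, 4] studied the random phase of a wave reflected at a turning point in a randomly layered medium, and proved a uniform diffusion limit theorem for this purpose. Borcea and Garnier [1] applied that theorem to several frequencies at once.

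Their main result [1, Theorem 3.4] concerns a pulse of bandwidth $\varepsilon^{1/2}$. It states that the reflected envelope converges in law, uniformly on compact sets, to
$$e^{iX-v^2/6}\,\mathcal F_0(t),\qquad X\sim N(0,2v^2/3).\tag{1}$$
Here $\mathcal F_0$ is the reflected envelope without noise, and $v^2$ is defined in (3) below. I know of no other proof and of no earlier correction.

This paper contributes three things.

1. **A simpler proof.** Kim's theorem, the diffusion generators and the tightness argument all disappear. We derive an approximate linear ODE for the characteristic function of the phases and integrate it by parts. Apart from textbook analysis and probability, the only input is the classical asymptotics of the Airy functions. The evanescent region, treated formally in [1], is also handled rigorously.

2. **A correction.** Statement (1) cannot be proved as printed: it is false for every nonzero pulse when $v>0$. Under the same hypotheses we prove that the limit is $e^{iX-v^2/4}\mathcal F_0$, with $X\sim N(0,v^2/2)$. Section 8 locates the error.

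3. **A stronger statement.** We treat every bandwidth $\varepsilon^\alpha$ with $0<\alpha\le2/3$, and convergence holds in the supremum norm on all of $\mathbb R$. The case $\alpha=2/3$ gives exactly (1).

The model and the phase equation come from [1]. Iterating a random ODE twice and then using mixing goes back to Khasminskii [5] and Papanicolaou and Kohler [6]. Removing oscillatory terms by parts is standard for Prüfer phases; see for example [7]. Passing from finitely many frequencies to a pulse by moments is as in Clouet and Fouque [2].

## 2. Setting and theorem

### The model

Like [1, Theorem 3.4], our theorem concerns the equation for the propagating mode. In the scaled variables of [1], the wavenumber equals the frequency $\omega$, and the equation is
$$u''+\Big[\frac{\omega^2-\mu^2(z)}{\varepsilon^2}+\frac{\sigma\mu^2(z)}{\varepsilon^{3/2}}\,\nu\Big(\frac z\varepsilon\Big)+\frac{\sigma^2}{\varepsilon}g(z)\Big]u=0,\qquad z_-\le z\le0,$$
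where $g(z)=-\frac34\mu^2(z)\nu(z/\varepsilon)^2-\frac{\pi^2}{12}\nu'(z/\varepsilon)^2$.

The function $\mu=\pi/D$, with $D$ the width of the guide, is positive, nonincreasing and $C^3$. The central frequency $\omega_o$ has a simple turning point $z_o\in(z_-,0)$:
$$\mu(z_o)=\omega_o,\qquad \gamma:=-(\mu^2)'(z_o)>0.$$
For $\omega$ near $\omega_o$, let $z_T=z_T(\omega)$ solve $\mu(z_T)=\omega$.

The process $\nu$ is real, centered and stationary, with $C^1$ paths and $|\nu|,|\nu'|\le C$. We assume there is a bounded nonincreasing function $\rho$ with $\int_0^\infty\rho^{1/2}<\infty$ such that
$$|\operatorname{Cov}(Y_1,Y_2)|\le\rho(t)\,\|Y_1\|_\infty\|Y_2\|_\infty\tag{2}$$
whenever $Y_1$ depends on $\nu|_{(-\infty,s]}$ and $Y_2$ on $\nu|_{[s+t,\infty)}$. This follows from the mixing hypothesis of [6, §2], which is the one used in [1].

Put $R(s)=\mathbb E\,\nu(s)\nu(0)$ and $\hat R(0)=\int_{\mathbb R}R$. We assume that $\sigma=\sigma_\varepsilon$ is such that $\sigma^2\ln(1/\varepsilon)$ has a finite limit, and we set
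$$v^2=\frac{\omega_o^4\hat R(0)}{\gamma}\lim_{\varepsilon\to0}\sigma^2\ln\frac1\varepsilon .\tag{3}$$
This is $\upsilon_{\omega_o}^2$ in [1]. Write $\delta=|\ln\varepsilon|^{-1/2}$, so that $\sigma\le C\delta$. Constants never depend on $\varepsilon$, and $\asymp$ means that a ratio lies between two positive constants.

### Airy functions

We use the following facts [8, Ch. 11]. First, $\mathrm{Ai}\,\mathrm{Bi}'-\mathrm{Ai}'\mathrm{Bi}=1/\pi$ and $\mathrm{Bi}(0)=\sqrt3\,\mathrm{Ai}(0)$. Next, for $y\ge0$ and $\xi=\frac23y^{3/2}$,
$$\mathrm{Ai}(y)\asymp(1+y)^{-1/4}e^{-\xi},\qquad \mathrm{Bi}(y)\asymp(1+y)^{-1/4}e^{\xi}.\tag{4}$$
Finally, as $y\to\infty$,
$$(\mathrm{Ai}-i\mathrm{Bi})(-y)=\frac{e^{i(\xi-\pi/4)}}{\sqrt\pi\,y^{1/4}}\big(1+O(y^{-3/2})\big),\qquad(\mathrm{Ai}'-i\mathrm{Bi}')(-y)=O(y^{1/4}).\tag{5}$$

### The phase

Define the Langer variables
$$p=|\omega^2-\mu^2|^{1/2},\qquad\phi(z)=\int_{z_T}^zp,\qquad\eta=\operatorname{sgn}(\phi)\Big|\frac{3\phi}{2\varepsilon}\Big|^{2/3},\qquad Q=\frac{|3\phi/2|^{1/6}}{p^{1/2}},$$
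and define $W$ and the real functions $A,B$ by
$$W=A-iB=\sqrt\pi\,\varepsilon^{-1/6}\,Q\,(\mathrm{Ai}-i\mathrm{Bi})(-\eta).$$

We can write $\omega^2-\mu^2=(z-z_T)\Gamma$ with $\Gamma$ positive and $C^2$. Then $Q=H^{1/6}\Gamma^{-1/4}$, where $H(z)=\frac32\int_0^1\sqrt{t\,\Gamma(z_T+t(z-z_T))}\,dt$. Hence $Q$, $1/Q$, $Q'$ and $Q''$ are bounded, uniformly for $\omega$ near $\omega_o$. Differentiation gives
$$\eta'=\varepsilon^{-2/3}Q^{-2},\qquad W''+\Big[\frac{\omega^2-\mu^2}{\varepsilon^2}-\frac{Q''}Q\Big]W=0,\qquad AB'-A'B=-\frac1\varepsilon .$$

Write a real solution as $u=\operatorname{Re}(cW)$, $u'=\operatorname{Re}(cW')$. Variation of constants gives $c'=iqu\overline W$, where
$$q=\sigma\mu^2n+r,\qquad n(z)=\varepsilon^{-1/2}\nu(z/\varepsilon),\qquad r=\sigma^2g+\varepsilon Q''/Q .$$
As in [1], we exclude the growing solution $B$ by imposing $c(z_b)=1$ at a deterministic point $z_b\ge z_-$. This point lies to the left of the turning points under consideration and may depend on $\varepsilon$. The phase $\psi=2\arg c$ then solves
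$$\psi'=2q\Big(A\cos\frac\psi2+B\sin\frac\psi2\Big)^2=q\Big(|W|^2+\operatorname{Re}\big(W^2e^{i\psi}\big)\Big),\qquad\psi(z_b)=0.\tag{6}$$
The reflection coefficient of [1] is $i\exp(2i\phi(0)/\varepsilon+i\psi(0))$.

Equation (6) is the phase equation of [1, §3.2], except that $\varepsilon Q''/Q$ is dropped there. Our proof covers both versions. Let $\mathcal G_z$ be the $\sigma$-algebra generated by $\nu|_{(-\infty,z/\varepsilon]}$. We use only that $|r|\le C\delta^2$ and that $r(z)$, and hence $\psi(z)$, is $\mathcal G_z$-measurable.

### The result

Fix $0<\alpha\le2/3$ and a compact interval $I$. For $w\in I$, let $\psi^\varepsilon_w$ be the value of $\psi(0)$ at frequency $\omega_o+\varepsilon^\alpha w$. For $G\in L^1(I)$ put
$$\mathcal F^\varepsilon(t)=\int_IG(w)\,e^{i\psi^\varepsilon_w-iwt}\,dw,\qquad\mathcal F_0(t)=\int_IG(w)\,e^{-iwt}\,dw .$$
The envelope $\mathcal F^\varepsilon_{\rm ref}$ of [1] is the case
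$$\alpha=\tfrac12,\qquad G(w)=(2\pi B_0)^{-1}\hat F(w/B_0)\,e^{i\beta_{\omega_o}w^2},$$
where $F$ is the emitted envelope, $B_0$ the scaled bandwidth and $\beta_{\omega_o}$ the dispersion coefficient.

**Theorem.** *As $\varepsilon\to0$, the following hold.*

*(a) For distinct $w_1,\dots,w_m\in I$, the vector $(\psi^\varepsilon_{w_j})_j$ converges in law to a centered Gaussian vector with variances $v^2$ and off-diagonal covariances $\alpha v^2$.*

*(b) In $C_0(\mathbb R)$ with the supremum norm, $\mathcal F^\varepsilon$ converges in law to*
$$\exp\Big(iX-\frac{(1-\alpha)v^2}2\Big)\,\mathcal F_0,\qquad X\sim N(0,\alpha v^2).$$

## 3. Consequences of mixing

Let $\kappa(x)=\varepsilon^{-1}\rho(|x|/\varepsilon)^{1/2}$. Then $\|\kappa\|_1\le C$, so
$$\iint\kappa(z-y)\,|f(y)f(z)|\,dy\,dz\le C\|f\|_2^2.\tag{7}$$

Let $x\le y\le z$, and let $Y$ be $\mathcal G_x$-measurable with $|Y|\le1$. Then
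$$|\mathbb E\,n(z)Y|\le C\sqrt\varepsilon\,\kappa(z-x),\qquad|\operatorname{Cov}(n(z)n(y),Y)|\le C\varepsilon\,\kappa(z-y)\,\kappa(y-x).\tag{8}$$
The first bound follows from (2) and $\rho\le C\rho^{1/2}$. For the second, apply (2) across the gap $(x,y)$ to get $C\varepsilon^{-1}\rho((y-x)/\varepsilon)$. Apply it across $(y,z)$ to each of the two terms of the covariance to get $C\varepsilon^{-1}\rho((z-y)/\varepsilon)$. Then take the geometric mean.

In the same way, cutting at the first or the last gap gives
$$|\mathbb E\,n(x_1)n(x_2)n(x_3)n(x_4)|\le C\kappa(x_2-x_1)\,\kappa(x_4-x_3)$$
for $x_1\le\dots\le x_4$. By (7), every deterministic real $f$ therefore satisfies
$$\mathbb E\Big(\int fn\Big)^4\le C\|f\|_2^4.\tag{9}$$

Finally, $\int_0^\infty s|R(s)|\,ds<\infty$, because $|R|\le C\rho$ and $s\rho(s)^{1/2}\le\int_0^\infty\rho^{1/2}$.

## 4. The phase is small at the turning point

**Lemma 1.** *$\psi(z_T)\to0$ in probability, uniformly for $\omega$ near $\omega_o$.*

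*Proof.* On $[z_b,z_T]$ put $y=-\eta\ge0$ and $\tau=B/A=\mathrm{Bi}(y)/\mathrm{Ai}(y)$. Since $d\tau/dy=1/(\pi\mathrm{Ai}^2)$, the function $\tau$ decreases from some value $\tau_b$ to $\sqrt3$ as $z$ increases. We may thus use it as a variable. Set
$$S=\frac{\sin(\psi/2)}{\cos(\psi/2)+\tau\sin(\psi/2)} .$$
As long as the denominator is positive, (6) gives the Riccati equation $S'=qA^2-\tau'S^2$. Hence
$$S=L+N,\qquad L=\int_{z_b}^zqA^2\,dz,\qquad N=\int_\tau^{\tau_b}S^2\,d\tau\ge0.$$

*The linear term.* Use (9) for the noise and Cauchy–Schwarz for $r$, and then (4):
$$\mathbb E(\tau L)^4\le C\delta^4\tau^4\Big(\int_{z_b}^zA^4\,dz\Big)^2\le C\delta^4\tau^4\Big(\int_y^\infty\mathrm{Ai}^4\Big)^2\le C\delta^4(1+y)^{-3}.$$
Also $d\tau/\tau=dy/(\pi\mathrm{Ai}\,\mathrm{Bi})\le C(1+y)^{1/2}dy$. Therefore
$$\Delta:=\Big(\int_{\sqrt3}^{\tau_b}(\tau L)^4\,\frac{d\tau}\tau\Big)^{1/2}\quad\text{satisfies}\quad\mathbb E\Delta^2\le C\delta^4 .$$
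So $\Delta$ and $L(z_T)$ tend to $0$ in probability. By Cauchy–Schwarz, $\int_\tau^{\tau_b}L^2\,d\tau\le\Delta/\tau$.

*The nonlinear term.* Let $K(z)=\max_{[z_b,z]}\tau N$. From $S^2\le2L^2+2N^2$ we get
$$K\le2\Delta+2K^2 .$$
Suppose that $\Delta<1/16$. Then $K$ cannot equal $1/4$. It is continuous and starts at $0$, so $K<1/4$, and hence $K\le4\Delta$.

Thus $S$ does not blow up, and its denominator stays positive on $[z_b,z_T]$. By continuity, $|\psi/2-\arctan\tau|<\pi/2$ throughout. At $z_T$ this says $\psi/2\in(-\pi/6,5\pi/6)$, so there
$$|\psi|\le C|\sin(\psi/2)|\le C|S|\le C\big(|L(z_T)|+\Delta\big).\qquad\square$$

## 5. Two deterministic integrals

Fix $w_1>\dots>w_m$. A subscript $j$ refers to the frequency $\omega_j=\omega_o+\varepsilon^\alpha w_j$. The turning points $z_j=z_T(\omega_j)$ increase with $j$, and $|z_j-z_k|\asymp\varepsilon^\alpha$ for $j\ne k$. On $[z_j,0]$ define
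$$f_{j,0}=\sigma\mu^2|W_j|^2,\qquad f_{j,1}=\overline{f_{j,-1}}=\tfrac12\sigma\mu^2W_j^2,$$
and extend these functions by zero.

For $x=z-z_j\ge0$ we have $\eta_j\asymp\varepsilon^{-2/3}x$ and $p_j\asymp\sqrt x$. So (5) gives
$$|W_j|^2\le C(x+\varepsilon^{2/3})^{-1/2},\qquad|W_jW_j'|\le C/\varepsilon,\tag{10}$$
$$W_j^2=-i\,p_j^{-1}e^{2i\phi_j/\varepsilon}\big(1+O(\varepsilon x^{-3/2})\big)\qquad\text{for }x\ge\varepsilon^{2/3}.\tag{11}$$

Put $h=\delta\sum_j|W_j|^2\,\mathbf 1_{[z_j,0]}$. By (10),
$$\|h\|_2\le C,\qquad\|h\|_\infty\le C\varepsilon^{-1/3},\qquad|f_{j,l}|\le Ch,\qquad|f_{j,l}'|\le C\delta/\varepsilon\ \text{ on }[z_j,0].\tag{12}$$
On $[z_j,0]$, equation (6) reads
$$\psi_j'=n\sum_{l=-1}^1f_{j,l}\,e^{il\psi_j}+O(\delta h),\qquad\text{so}\qquad|\psi_j'|\le C\varepsilon^{-5/6}.\tag{13}$$

Let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$.

**Lemma 2.**

*(i) $\hat R(0)\int f_{j,0}f_{k,0}$ tends to $\frac23v^2$ if $j=k$, and to $\alpha v^2$ if $j\ne k$.*

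*(ii) If $le_j+l'e_k\ne0$, then $\sup_z\big|\int_{z_-}^zf_{j,l}f_{k,l'}\big|\to0$.*

*Proof.* Let $c_0=1$ and $c_{\pm1}=\mp i/2$, and put
$$\tilde f_{j,l}=c_l\,\sigma\mu^2p_j^{-1}e^{2il\phi_j/\varepsilon}\,\mathbf 1_{[z_j+\varepsilon^{2/3},\,0]}.$$
By (10) and (11),
$$\|f_{j,l}-\tilde f_{j,l}\|_2^2\le C\delta^2\Big(1+\int_{\varepsilon^{2/3}}^\infty\varepsilon^2x^{-4}dx\Big)\le C\delta^2\to0.$$
Since $\|f_{j,l}\|_2\le C$, we may replace $f$ by $\tilde f$ in both claims. Assume $z_j\le z_k$.

(i) Put $d=z_k-z_j$ and $x=z-z_k$. Since $p_j^2=(z-z_j)\Gamma_j$ and $\Gamma_j=\gamma+O(\varepsilon^\alpha+x)$,
$$\int\tilde f_{j,0}\tilde f_{k,0}=\frac{\sigma^2\omega_o^4}\gamma\int_{\varepsilon^{2/3}}^{|z_k|}\frac{1+O(\varepsilon^\alpha+x)}{\sqrt{x(x+d)}}\,dx=\frac{\sigma^2\omega_o^4}\gamma\Big(\ln\frac1{d+\varepsilon^{2/3}}+O(1)\Big).\tag{14}$$
Here we used the primitive $2\ln(\sqrt x+\sqrt{x+d})$. Now $d=0$ if $j=k$, and $d\asymp\varepsilon^\alpha\ge\varepsilon^{2/3}$ otherwise. The claim follows from (3).

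(ii) On its support, the integrand is a constant times $\sigma^2\mu^4(p_jp_k)^{-1}e^{i\Theta}$, where $\Theta=2(l\phi_j+l'\phi_k)/\varepsilon$. The derivative $\Theta'$ has constant sign, and
$$\frac{\mu^4}{p_jp_k|\Theta'|}=\begin{cases}\dfrac{\varepsilon\mu^4}{2p_jp_k\,(|l|p_j+|l'|p_k)}&\text{if }ll'\ge0,\\[3mm]\dfrac{\varepsilon\mu^4}{2|\omega_j^2-\omega_k^2|}\Big(\dfrac1{p_j}+\dfrac1{p_k}\Big)&\text{if }ll'=-1\text{, in which case }j\ne k.\end{cases}$$
Both expressions are nonincreasing in $z$. Both are bounded, because $1/p_j$ and $1/p_k$ are $O(\varepsilon^{-1/3})$ on the support, and $|\omega_j^2-\omega_k^2|\asymp\varepsilon^\alpha\ge\varepsilon^{2/3}$ for $j\neq k$. One integration by parts bounds the integral by $C\sigma^2$. $\square$

## 6. An ODE for the characteristic function

Write $\psi=(\psi_1,\dots,\psi_m)$. For $\lambda\in\mathbb R^m$ put
$$\Phi_\lambda(\psi)=e^{i\lambda\cdot\psi},\qquad M_\lambda(z)=\mathbb E\,\Phi_\lambda(\psi(z)),$$
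$$V_\lambda=\hat R(0)\Big[\Big(\sum_j\lambda_jf_{j,0}\Big)^2+\frac12\sum_j\lambda_j^2f_{j,0}^2\Big].$$

**Lemma 3.** *Let $[a,b]\subset[z_m,0]$ be a deterministic interval, which may depend on $\varepsilon$. For each fixed $\lambda$,*
$$M_\lambda(b)=\exp\Big(-\frac12\int_a^bV_\lambda\Big)M_\lambda(a)+o(1).$$

*Proof.* Let $\mathcal L_z=\sum_{j,l}f_{j,l}(z)e^{il\psi_j}\partial_{\psi_j}$ be the vector field that multiplies $n$ in (13). For $x,y,z\in[a,b]$ put $Y(x,y,z)=(\mathcal L_y\mathcal L_z\Phi_\lambda)(\psi(x))$. Explicitly,
$$Y(x,y,z)=-\sum_{j,k,l,l'}\lambda_k\,(\lambda_j+l'\mathbf 1_{j=k})\,f_{j,l}(y)\,f_{k,l'}(z)\,\Phi_{\lambda+le_j+l'e_k}(\psi(x)).\tag{15}$$
Both $Y$ and $\partial_xY$ are $\mathcal G_x$-measurable. By (12) and (13),
$$|Y|\le Ch(y)h(z),\qquad|\partial_xY|\le C\varepsilon^{-5/6}h(y)h(z),\qquad|\partial_yY|\le C\delta\varepsilon^{-1}h(z).\tag{16}$$

Write $\simeq$ for equality up to a function of $z$ that tends to $0$ in $L^1(a,b)$. We claim that
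$$\begin{aligned}M_\lambda'(z)&\simeq\mathbb E\big[n(z)\,(\mathcal L_z\Phi_\lambda)(\psi(z))\big]\\&\simeq\int_a^z\mathbb E\big[n(z)n(y)\,Y(y,y,z)\big]\,dy\\&\simeq\int_a^z\frac1\varepsilon R\Big(\frac{z-y}\varepsilon\Big)\,\mathbb E\,Y(y,y,z)\,dy\\&\simeq\tfrac12\hat R(0)\,\mathbb E\,Y(z,z,z).\end{aligned}\tag{17}$$

*First line.* By (13), the error is $O(\delta h)$, which has $L^1$ norm $O(\delta)$.

*Second line.* Keep the subscript $z$ fixed and use (13) again:
$$(\mathcal L_z\Phi_\lambda)(\psi(z))=(\mathcal L_z\Phi_\lambda)(\psi(a))+\int_a^z\big[n(y)Y(y,y,z)+O(\delta h(y)h(z))\big]\,dy.$$
The $O$-term is $\mathcal G_y$-measurable. By the first bound in (8), the error is at most
$$C\sqrt\varepsilon\,h(z)\big[\kappa(z-a)+\|h\|_\infty\big].$$
By (12), this has $L^1$ norm $O(\varepsilon^{1/6})$.

*Third line.* Write $Y(y,y,z)=Y(a,y,z)+\int_a^y\partial_xY(x,y,z)\,dx$. The second bound in (8), together with (16), gives
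$$\big|\operatorname{Cov}\big(n(z)n(y),Y(y,y,z)\big)\big|\le C\varepsilon\,\kappa(z-y)\,h(y)h(z)\big[\kappa(y-a)+\varepsilon^{-5/6}\big].$$
By (7), the integral over $y$ and $z$ is at most $C\varepsilon\|h\|_\infty^2+C\varepsilon^{1/6}\|h\|_2^2=O(\varepsilon^{1/6})$.

*Fourth line.* Change the second argument of $Y$ and then the first. By (16),
$$|Y(y,y,z)-Y(z,z,z)|\le C\,\frac{z-y}\varepsilon\,\big[\delta h(z)+\varepsilon^{1/6}h(z)^2\big].$$
Since $\int_0^\infty s|R(s)|\,ds<\infty$, this replacement costs $O(\delta+\varepsilon^{1/6})$ in $L^1$. Extending the $y$-integral to $(-\infty,z]$ then costs at most $C\|h\|_\infty^2\int_{(z-a)/\varepsilon}^\infty|R|$, which has $L^1$ norm $O(\varepsilon^{1/3})$. This proves (17).

By (16) and (17), $\|M_\lambda'\|_{L^1(a,b)}\le C$ for every fixed $\lambda$. In (15) at $x=y=z$, the terms with $le_j+l'e_k=0$ are of two kinds: $l=l'=0$, or $j=k$ and $l=-l'=\pm1$. Since $|f_{j,1}|=f_{j,0}/2$, they contribute exactly $-\frac12V_\lambda M_\lambda$ to (17).

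Put $E(z)=\exp(\frac12\int_a^zV_\lambda)$, which is bounded and nondecreasing. Then, for some constants $C_{jkll'}$,
$$(EM_\lambda)'\simeq\sum_{le_j+l'e_k\ne0}C_{jkll'}\;f_{j,l}f_{k,l'}\;E\,M_{\lambda+le_j+l'e_k}.$$
Each factor $EM_{\lambda+le_j+l'e_k}$ is bounded and has bounded variation, uniformly in $\varepsilon$. Each factor $f_{j,l}f_{k,l'}$ has a primitive tending uniformly to $0$, by Lemma 2(ii). Integration by parts gives $E(b)M_\lambda(b)-M_\lambda(a)\to0$. $\square$

## 7. Proof of the theorem

**Part (a).** Put $z_{m+1}=0$. Apply Lemma 3 to the first $k$ frequencies on $[z_k,z_{k+1}]$, noting that $f_{j,0}=0$ in the interior of this interval for $j>k$. Then remove $\psi_k(z_k)$ by Lemma 1:
$$\mathbb E\,e^{i\sum_{j\le k}\lambda_j\psi_j(z_{k+1})}=\exp\Big(-\frac12\int_{z_k}^{z_{k+1}}V_\lambda\Big)\,\mathbb E\,e^{i\sum_{j<k}\lambda_j\psi_j(z_k)}+o(1).$$
Combining these relations for $k=1,\dots,m$ gives $M_\lambda(0)=\exp(-\frac12\int V_\lambda)+o(1)$. By Lemma 2(i),
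$$\int V_\lambda\longrightarrow\frac32\cdot\frac23\,v^2\sum_j\lambda_j^2+\alpha v^2\sum_{j\ne k}\lambda_j\lambda_k .$$
Lévy's continuity theorem gives (a).

**Part (b).** Put
$$U_w=e^{i\psi^\varepsilon_w},\qquad Z_\varepsilon=\frac1{|I|}\int_IU_w\,dw,\qquad Z=e^{iX-(1-\alpha)v^2/2}.$$
For distinct $w_1,\dots,w_{j+k}$, part (a) gives
$$\mathbb E\big[U_{w_1}\cdots U_{w_j}\overline{U_{w_{j+1}}}\cdots\overline{U_{w_{j+k}}}\big]\longrightarrow e^{-\frac{v^2}2[\alpha(j-k)^2+(1-\alpha)(j+k)]}=\mathbb E\,Z^j\overline Z^{\,k}.\tag{18}$$
The limit does not depend on the frequencies. By dominated convergence, (18) remains true when any of the factors $U_w$ are replaced by $Z_\varepsilon$. This has two consequences.

First, all mixed moments of $Z_\varepsilon$ converge to those of $Z$. These variables lie in the closed unit disc, so $Z_\varepsilon\to Z$ in law.

Second, $T_w=U_w-Z_\varepsilon$ satisfies $\mathbb E\,T_{w_1}T_{w_2}\overline{T_{w_3}T_{w_4}}\to0$ for distinct $w_1,\dots,w_4$. Indeed, the sixteen terms of the expansion have the same limit, and their signs sum to zero.

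Let
$$\mathcal E(t)=\mathcal F^\varepsilon(t)-Z_\varepsilon\mathcal F_0(t)=\int_IG(w)\,T_w\,e^{-iwt}\,dw.$$
Suppose first that $G$ is bounded, and extend it by zero. Apply Plancherel's theorem to $\mathcal E^2$. With $w_4=w_1+w_2-w_3$,
$$\mathbb E\|\mathcal E\|_4^4=2\pi\iiint G(w_1)G(w_2)\overline{G(w_3)G(w_4)}\;\mathbb E\big[T_{w_1}T_{w_2}\overline{T_{w_3}T_{w_4}}\big]\,dw_1\,dw_2\,dw_3 .$$
The four frequencies are distinct almost everywhere, so this tends to $0$ by dominated convergence.

The spectrum of $\mathcal E$ lies in a fixed compact set. Thus $\mathcal E=\mathcal E*\chi$ for a fixed Schwartz function $\chi$, and Hölder's inequality gives $\|\mathcal E\|_\infty\le C\|\mathcal E\|_4$. Hence $\|\mathcal E\|_\infty\to0$ in probability.

The same holds for every $G\in L^1(I)$, because replacing $G$ by a bounded $\tilde G$ changes $\|\mathcal E\|_\infty$ by at most $2\|G-\tilde G\|_1$. Therefore $\mathcal F^\varepsilon=Z_\varepsilon\mathcal F_0+\mathcal E$ converges in law to $Z\mathcal F_0$. $\square$

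## 8. The constants in the original statement

For $\alpha=1/2$, the theorem gives
$$|\mathcal F^\varepsilon(t)|\to e^{-v^2/4}|\mathcal F_0(t)|\quad\text{in probability},$$
whereas (1) would give $e^{-v^2/6}|\mathcal F_0(t)|$. So (1) fails whenever $v>0$ and the pulse is nonzero.

The discrepancy comes from one step in [1, §4.3]. In the notation used there,
$$\eta_j=\varepsilon^{-1/3}\big(\zeta+\varepsilon^{1/6}w_j\mathcal K\big)+o(1),$$
where $\mathcal K\asymp1$ and $\zeta$ runs up to order $\varepsilon^{-1/3}$. The shift $\varepsilon^{1/6}w_j\mathcal K$ is kept in the argument of $\mathrm{Ai}+i\mathrm{Bi}$ but dropped from its modulus. The off-diagonal covariance then becomes proportional to
$$\int_{\varepsilon^{1/3}}^{\varepsilon^{-1/3}}\frac{d\zeta}\zeta=\frac23\ln\frac1\varepsilon .$$
When the shift is kept, the logarithm is cut off at $\varepsilon^{1/6}$ instead of $\varepsilon^{1/3}$, which gives $\frac12\ln\frac1\varepsilon$.

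In our notation, dropping the shift amounts to setting $d=0$ in (14). But the turning points are a distance $d\asymp\varepsilon^{1/2}$ apart, much more than the Airy length $\varepsilon^{2/3}$.

The covariance matrix in [1, Lemma 4.2] should therefore be $\frac{v^2}2(\mathbf I+\mathbf J)$ in place of $\frac{v^2}3(\mathbf I+2\mathbf J)$, where $\mathbf J$ is the all-ones matrix. The one-frequency law $N(0,v^2)$, the mean pulse $e^{-v^2/2}\mathcal F_0$ and the stabilization phenomenon itself are as found in [1].
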